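\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\title{The Slice-Ribbon Conjecture fails in indefinite four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a knot which bounds a smooth null-homologous disk in punctured $S^2\times S^2$ but bounds no null-homologous homotopy ribbon disk there, not even a locally flat one. More generally, the topological Slice-Ribbon Conjecture is false in every closed, simply connected, smooth four-manifold with indefinite intersection form. For each $n$ we obtain a knot which is smoothly slice after $n$ stabilizations of the four-ball and needs at least $2n$ stabilizations to become homotopy ribbon. The groups of our disks contain a cube root and a square root which do not come from the knot group. We show that a homotopy ribbon disk must pay for each of these roots separately.
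\end{abstract}

\maketitle

\section{Introduction}

Fox~\cite{Fox} asked whether every slice knot is ribbon. The topological form of his question asks whether every slice knot bounds a {\it homotopy ribbon} disk, one whose complement has fundamental group generated by loops in $S^3$. Both forms are open.

Several invariants were designed to separate the two properties. They include the Casson--Gordon signatures of characters of composite order~\cite{CG} and the dihedral signature defect $\Xi_p$, which Cahn and Kjuchukova~\cite{CK} use to bound the genus of homotopy ribbon surfaces. The difficulty is to find a slice knot which violates such an obstruction. For example, Dunfield and Gong~\cite{DG} found 24 knots which are not homotopy ribbon and which passed the known tests for sliceness. Brejevs~\cite{Bre} has since shown that none of them is slice.

Fox's question can be widened by raising the genus of the surface, as in~\cite{CK}. It can also be widened by keeping the disk and changing the four-manifold. Let $X$ be closed and simply connected, and let $X^\circ$ be the complement of an open ball. A knot $K\subset\partial X^\circ$ is {\it H-slice in $X$} if it bounds a null-homologous disk in $X^\circ$. This is the standard extension of sliceness to $X$; see~\cite{CN,KMRS,MMP}. The homological condition is needed because every knot bounds some disk in punctured $S^2\times S^2$~\cite{Nor}.

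{\bf Question 1.} If $K$ is H-slice in $X$, does it bound a null-homologous homotopy ribbon disk in $X^\circ$?

{\bf Question 2.} If not, does such a disk exist after adding a bounded number of $S^2\times S^2$ summands?

For $X=S^4$, Question 1 is the topological Slice-Ribbon Conjecture. We answer both questions in the negative. To our knowledge, no counterexample to Question 1 was known for any $X$. Our method needs an indefinite form, and it does not settle the classical case $X=S^4$ or any other definite case.

Here is the idea. Start with a slice disk and two loops $y$ and $w$ in $S^3$, each linking the knot six times. By an operation in the interior we adjoin a cube root $d$ of $y$ to the group of the disk. This costs no second Betti number, but it gives the ambient manifold fundamental group $\Z/3$. A single surgery then imposes the relation $(d\mu)^2=w$, where $\mu$ is a meridian. Since $2$ and $3$ are coprime, the same surgery kills the $\Z/3$. Thus one $S^2\times S^2$ summand buys two roots.

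Now let $\omega=e^{\pi i/3}$, and let $\xi$ be a cocycle with coefficients twisted by $\mu\mapsto\omega$. The two relations give
$$\xi(y)=(1+\omega^2+\omega^4)\,\xi(d)=0,\qquad \xi(w)=(1+\omega^3)\,\xi(d\mu)=0.$$
For a homotopy ribbon disk, Poincar\'e duality makes each of these two conditions cost a whole summand. The main work is to tie the knot so that {\it every} homotopy ribbon disk in a manifold of small Betti number must satisfy both.

Several ingredients are borrowed. Infection along the two ends of an annulus appears in work of Kirk and Livingston~\cite{KL} and of Cochran and Davis~\cite{CD}; see also Park~\cite{Par}. The use of a square root follows Kawauchi's construction of rationally slice knots~\cite{Kaw,Lev}, and the rational homology sphere carrying our cube root is one of Pao's manifolds~\cite{Pao}. Playing large signatures against the Cheeger--Gromov bound is a technique of Cochran and Teichner~\cite{CT}.

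Section~\ref{main.sec} states the main results, Theorems~\ref{main}, \ref{indefinite} and~\ref{gap}, and reviews infection. Section~\ref{construction.sec} builds the disks. The proofs are completed in Section~\ref{proof.sec}.

Manifolds are oriented and disks are locally flat unless they are called smooth. We write $M_K$ for zero surgery on $K$, $\mu$ for a meridian, and $\phi\colon\pi_1(M_K)\to\Z$ for the linking number. Throughout, $k=\Q(\omega)$ and $\Phi(t)=t^2-t+1$. The module $k_\omega$ is the field $k$ with a loop $x$ acting by $\omega^{\phi(x)}$. The space $A_\omega(K)$ is the Alexander module of $K$ tensored with $k$ along $t\mapsto\omega$. It is dual to $H^1(M_K;k_\omega)$.

\section{Slice disks in four-manifolds and the main theorems}\label{main.sec}

\subsection{Three kinds of disks}

Let $D\subset X^\circ$ be a properly embedded disk with boundary $K$. It is null-homologous in $H_2(X^\circ,\partial X^\circ)$ exactly when the linking number extends to a homomorphism $\phi\colon\pi_1(X^\circ-D)\to\Z$. Indeed, such an extension is a class whose coboundary is the Thom class of $D$.

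\begin{defn}
A knot $K$ is {\it homotopy ribbon in $X$} if it bounds a null-homologous disk $D\subset X^\circ$ for which $\pi_1(S^3-K)\to\pi_1(X^\circ-D)$ is onto. It is {\it ribbon in $X$} if it bounds a null-homologous disk which is obtained from a ribbon disk in $B^4$ by attaching 2-handles to $B^4$ away from the disk.
\end{defn}

In the second case the exterior has no 3-handles, so
$$\text{ribbon in }X\ \Longrightarrow\ \text{homotopy ribbon in }X\ \Longrightarrow\ \text{H-slice in }X.$$
The {\it stabilizing number} of $K$ is the least $n$ such that $K$ is H-slice in $\#n(S^2\times S^2)$~\cite{CN}. It has an evident smooth version and an evident homotopy ribbon version.

\subsection{The Main Theorems}

\begin{thm}\label{main}
Let $X=X_0\#S_1\#\cdots\#S_n$, where $X_0$ is a closed simply connected topological four-manifold and each $S_i$ is $S^2\times S^2$ or $\CP\#\CPb$. There is a knot $K$ with the following properties.

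(A) $K$ is H-slice in $X$. If $X_0$ is smooth and has a handle decomposition without 1- and 3-handles, then the disk is smooth.

(B) If $K$ is homotopy ribbon in a closed simply connected topological four-manifold $X'$, then
$$b_2(X')\geq b_2(X)+2n.$$
\end{thm}

\begin{thm}\label{indefinite}
For every closed, simply connected, smooth four-manifold $X$ with indefinite intersection form, some knot is topologically H-slice in $X$ but not homotopy ribbon in $X$. If $X$ is $\#a(S^2\times S^2)$ or $\#a\,\CP\#b\,\CPb$, with $a,b\geq1$, the knot can be taken smoothly H-slice in $X$.
\end{thm}

\begin{thm}\label{gap}
For every $n\geq1$, there is a knot whose smooth stabilizing number is at most $n$ and whose topological homotopy ribbon stabilizing number is at least $2n$.
\end{thm}

\subsection{Infection and the invariant $\rho$}

Let $\eta$ be a component of an unlink in $S^3-K$. To {\it infect} $K$ along $\eta$ by a knot $L$, replace a neighborhood of $\eta$ by the exterior $E_L$, exchanging meridians and longitudes. We call $L$ a {\it companion}. The group of zero surgery on the new knot maps onto $\pi_1(M_K)$. The kernel is normally generated by the commutator subgroups of the companion groups.

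\begin{defn}
A {\it framed system} for $D\subset X^\circ$ is a finite collection of disjoint, smooth, properly embedded disks and annuli in $X^\circ-D$ whose total boundary is an unlink in $S^3$. Each must have a normal framing which restricts to the zero framing on its boundary.
\end{defn}

The next lemma is a version of the construction in~\cite{CD}. Here $X$ need not be simply connected. When $X$ is not smooth, all of our constructions take place in a smooth open subset containing the deleted ball.

\begin{lem}\label{modify}
Let $D\subset X^\circ$ be a null-homologous disk with a framed system. Assign a knot $L$ to each member $F$ of the system. Infect $\partial D$ by $L$ along $\partial F$ if $F$ is a disk, and by $L$ and its mirror image along the two ends if $F$ is an annulus. The resulting knot bounds a null-homologous disk in $X^\circ$, which is smooth if $D$ is.

The new exterior differs from the old one only near the system. The neighborhood of each annulus is replaced by $E_L\times I$.
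\end{lem}

\begin{proof}
Cap off the unlink by trivial disks in the deleted ball. Each $F$ becomes a sphere $\Sigma\subset X$ with trivial normal bundle. Identify $\Sigma$ with $\partial(D^2\times I)$ so that the caps are $D^2\times\partial I$ if $F$ is an annulus, and the cap is $D^2\times\{0\}$ if $F$ is a disk. Write $S^4=B_-\cup(S^3\times I)\cup B_+$, and set
$$C(L)=B_-\cup(E_L\times I)\cup B_+.$$
The zero framing identifies $\partial C(L)$ with $L\times\partial(D^2\times I)=S^1\times\Sigma$. Replace $D^2\times\Sigma$ by $C(L)$.

The manifold $C(L)$ is the exterior of a framed circle in $S^4$. Framed circles in $S^4$ are determined up to isotopy by their framed bordism class, and a Seifert surface shows that this class is zero. The resulting closed manifold is therefore independent of $L$, by a diffeomorphism which is the identity outside $C(L)$. Taking $L$ trivial shows that it is $X$.

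The deleted ball is changed by removing the trivial caps and filling in copies of $B_\pm$. It remains a ball, and its boundary undergoes the stated infection. Finally, $\phi$ extends over the new pieces because it vanishes on the meridian of $F$, which is glued to the longitude of $L$.
\end{proof}

A group is {\it PTFA} if it has a finite normal series with torsion-free abelian quotients. For a closed three-manifold $M$ and a homomorphism $f$ from $\pi_1(M)$ to a PTFA group, let $\rho(M,f)$ be the von Neumann $\rho$-invariant. Let $\rho_0(L)$ be the average over the circle of the Tristram--Levine signatures of $L$. It changes sign under mirroring and is unbounded on connected sums of trefoils. We use three facts.

\begin{enumerate}
\item There is a constant $C_M$ with $|\rho(M,f)|\leq C_M$ for all $f$~\cite{ChG}.
\item If $M=\partial W$ for a compact topological four-manifold $W$ and $f$ extends over $W$, then $|\rho(M,f)|\leq2b_2(W)$~\cite[Theorem~1.1]{Cha}.
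\item Suppose $K$ is obtained from $K_1$ by infection along curves $\eta_l$ by knots $L_l$, and $f$ has abelian image on each companion group. Then $\rho(M_K,f)-\rho(M_{K_1},f)$ is the sum of $\rho_0(L_l)$ over those $l$ with $f(\eta_l)\neq1$~\cite[Lemma~2.3]{CHL}.
\end{enumerate}

\begin{lem}\label{force}
Let an unlink in $S^3-K_1$ be divided into single components $\lambda$ and pairs $(\eta,\eta')$, and let $b_0$ be an integer. Form $K$ by infecting along each $\lambda$ by a knot, and along each pair by a knot and its mirror image. The companions can be chosen so that the following holds.

Suppose $M_K=\partial W$ with $b_2(W)\leq b_0$. Let $f$ be a homomorphism from $\pi_1(W)$ to a PTFA group which has abelian image on each of these companion groups. Then $f(\lambda)=1$ for every $\lambda$, and for every pair
$$f(\eta)=1\iff f(\eta')=1.$$
\end{lem}

\begin{proof}
Number the singles and pairs, and choose the knots $L_l$ in turn so that
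$$|\rho_0(L_l)|>C_{M_{K_1}}+2b_0+\sum_{l'<l}|\rho_0(L_{l'})|.$$
The three facts give $|\sum_l\delta_l\rho_0(L_l)|\leq C_{M_{K_1}}+2b_0$, where $\delta_l\in\{0,\pm1\}$ vanishes exactly when the conclusion holds for the $l$-th single or pair. The largest $l$ with $\delta_l\neq0$ would violate this inequality.
\end{proof}

\section{Disks carrying a cube root and a square root}\label{construction.sec}

Fix $X=X_0\#S_1\#\cdots\#S_n$ as in Theorem~\ref{main}. We begin with a knot whose Alexander module uses up all the second homology of $X_0$.

\begin{lem}\label{base}
There is a knot $R$ with $\dim_kA_\omega(R)=b_2(X_0)+4n$ which bounds a null-homologous disk in $X_0^\circ$. This disk has a framed system consisting of disks, whose boundaries $\lambda$ have $\phi(\lambda)=0$ and span a subspace of codimension $2n$ in $A_\omega(R)$. The disk is smooth if $X_0$ is smooth without 1- and 3-handles.
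\end{lem}

\begin{proof}
The square knot has $\dim A_\omega=2$. Its standard ribbon disk has the group of the trefoil, for which $\dim A_\omega=1$. The kernel of the map from the knot group to the disk group is normally generated by small circles linking the ribbon bands. These circles bound a framed system of disks, and their classes span a line in $A_\omega$. If $X_0=S^4$, take $R$ to be the sum of $2n$ square knots. In general it suffices to add one more summand $R_0$, H-slice in $X_0$, for which $A_\omega(R_0)$ has dimension $b_2(X_0)$ and is spanned by the boundaries of a framed system of disks.

By Freedman's construction and classification~\cite{Fre,FQ}, $X_0$ is the union of a contractible manifold and a handlebody made from one 0-handle and $b_2(X_0)$ 2-handles. In the smooth case use the given decomposition. We puncture $X_0$ in the 0-handle. Let $Y$ be the boundary of the handlebody, a homology sphere. Let $\mathcal L\subset Y$ be the framed link of belt circles, with linking matrix $\Theta$. Surgery on $\mathcal L$ gives $S^3$.

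Let $O\subset Y-\mathcal L$ be a knot which bounds a disk in $Y$ and has linking number zero with each component of $\mathcal L$. It determines a knot $R_0\subset S^3$. This knot bounds a null-homologous disk in $X_0^\circ$ which misses the cores of the 2-handles. The infinite cyclic cover of $Y-O$ has $H_1=0$. Hence the Alexander module of $R_0$ is generated by the meridians of $\mathcal L$ and is presented by the equivariant linking matrix of $\mathcal L$ in that cover.

If $O$ is split from $\mathcal L$, this matrix is $\Theta$. Change a crossing between the $i$-th and $j$-th components along an arc, allowing $i=j$. Then change it back along a parallel arc which makes one detour around $O$. The isotopy class of the framed link in $Y$ is unchanged. With suitable arcs, the matrix changes by $\pm((t-1)e_{ij}+(t^{-1}-1)e_{ji})$, where the $e_{ij}$ are matrix units. By such moves we reach $(t-1+t^{-1})\Theta$. Now isotope $\mathcal L$ back to its original position, carrying $O$ along. The matrix vanishes at $\omega$, so $\dim A_\omega(R_0)=b_2(X_0)$.

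The meridians of $\mathcal L$ are the framed attaching circles of the 2-handles. For each handle, take two oppositely oriented parallel copies of its core and join them by a short band in $S^3$. Push a finger of the band once across $R_0$. The resulting disks are null-homologous and their boundaries form an unlink, so they are a framed system. Up to units, the classes of their boundaries are $1-\omega$ times the generators of $A_\omega(R_0)$.
\end{proof}

Choose elements $x_1,x_1',\dots,x_n,x_n'$ of the commutator subgroup of $\pi_1(M_R)$ which span $A_\omega(R)$ together with the curves $\lambda$. Put
$$y_i=\mu^6x_i,\qquad w_i=\mu^6x_i'.$$

Fix $r\geq1$. Let $J$ be the connected sum of $2r$ trefoils and let $N$ be its exterior. In each summand, take a small circle linking one band of the standard Seifert surface. Call these circles $\beta_1,\gamma_1,\dots,\beta_r,\gamma_r$. They generate the $2r$ summands of the Alexander module $(\Z[t^{\pm1}]/\Phi)^{2r}$ of $J$.

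\begin{prop}\label{disks}
There is a knot $K_1$ with the following properties.

(i) $K_1$ is obtained from $R$ by infection with $J$ and its mirror image along two parallel copies of a curve representing $y_i$, for each $i$. Denote the copies of $\beta_j,\gamma_j$ in these two companions by $\beta_{ij},\gamma_{ij}$ and $\bar\beta_{ij},\bar\gamma_{ij}$.

(ii) $K_1$ bounds a null-homologous disk in $X^\circ$, which is smooth if the disk for $R$ is.

(iii) This disk has a framed system whose disks are bounded by the curves $\lambda$. For each $i$ and $j$ the system has four annuli, whose ends represent the pairs
\begin{equation}\label{pairs}
(\beta,\ \bar\beta),\qquad(\gamma,\ \bar\gamma),\qquad(\beta\gamma,\ \bar\beta\bar\gamma),\qquad(\beta\cdot g_i\bar\gamma g_i^{-1},\ \ \bar\beta\cdot h_i\gamma h_i^{-1}).
\end{equation}
Here the subscripts $ij$ are omitted. The elements $g_i,h_i\in\pi_1(M_{K_1})$ map to $w_i\mu^{-1}$ and $\mu$ in $\pi_1(M_R)$.
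\end{prop}

\begin{proof}
Represent the $y_i$ by disjoint curves. After crossing changes in $S^3-R$, they form an unlink together with the curves $\lambda$. The construction is the same for each $i$, and we drop this index.

{\it Step 1: the cube root.} Let $Z=(S^3\times S^1)/(\Z/3)$, where the cube roots of unity act on both factors by multiplication. It is a principal circle bundle over the lens space $L(3,1)$. The map $(v,z)\mapsto(z^{-1}v,z^3)$ identifies $Z$ with $S^3\times S^1$. A fiber represents $d^3$, where $d$ generates $\pi_1(Z)$.

A neighborhood of $y$ in the disk exterior is $S^1\times B^3_+$, where $B^3_+$ is a half-ball and the product structure is given by the zero framing. Remove the neighborhood of an interior circle $S^1\times\{pt\}$. Glue in the exterior of a fiber of $Z$, matching fibers with fibers. The neighborhood becomes a principal circle bundle over $B^3_+\#L(3,1)$. Since $\phi(y)=6$, the map $\phi$ extends, with $\phi(d)=2$. Since $y$ is null-homotopic in the ambient manifold, that manifold changes by connected sum with a manifold $P$ obtained from $Z$ by surgery on a fiber. We have $\pi_1(P)=\Z/3$, generated by $d$.

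Take an embedded arc in $B^3_+\#L(3,1)$ which has its ends on the flat face of $B^3_+$ and represents the image of $d$. Its preimage is an annulus bounded by two zero-framed parallels of $y$. The fibers frame this annulus, so it is a framed system. Apply Lemma~\ref{modify} with companion $J$. We obtain $K_1$, together with a null-homologous disk in $(X_0\#P_1\#\cdots\#P_n)^\circ$. Its complement contains the disks bounded by the curves $\lambda$ and, for each $i$, a product $N\times I$.

Choose a base point $*\in\partial N$. Join $(*,0)$ to $(*,1)$ by a path in the old neighborhood of $y$, and use this path to base loops in $N\times\{1\}$. The path closes $\{*\}\times I$ to a loop $a$ which represents $d$ times a power of $y$. After altering the path by a power of $y$, we have $\phi(a)=2$.

{\it Step 2: three families of annuli.} Take three parallel copies of every $\beta_j$ and $\gamma_j$ in $N$. Each bounds a small disk meeting the neighborhood of $J$ in two meridian disks. In either companion, replace these meridian disks by parallel copies of a spanning disk for the infection curve. This shows that all the copies, in all the companions, bound disjoint disks in $S^3$, together with the curves $\lambda$. Call these the {\it spanning disks}.

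Every connecting arc chosen below will have interior disjoint from the spanning disks. This does not restrict its homotopy class in $N$ or in $S^3-K_1$, because an intersection point can be pushed off across the boundary of the disk.

Use the first copies of $\beta_j$ and $\gamma_j$ as they are. Band the second copies together to represent $\beta_j\gamma_j$. The products of these curves with $I$ are annuli realizing the first three pairs in~(\ref{pairs}).

{\it Step 3: the square root.} Join the third copies of all the $\beta_j$ by a tree, and let $Q\subset N$ be a regular neighborhood of the resulting graph. Construct $Q'$ from the third copies of the $\gamma_j$ in the same way. Choose $p\in\partial Q$ and $q\in\partial Q'$. In $S^3-K_1$, choose disjoint arcs
$$g\ \text{ from }(p,0)\text{ to }(q,1),\qquad h\ \text{ from }(p,1)\text{ to }(q,0),$$
whose interiors miss the curves and handlebodies already chosen. Close them to based loops using fixed paths from $*$ to $p$ and $q$. The same paths, continued along the trees, base the $\beta_j$ and $\gamma_j$. We choose the arcs so that the loops $g$ and $h$ map to $w\mu^{-1}$ and $\mu$ in $\pi_1(M_R)$.

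The closed curve
$$\kappa=(\{p\}\times I)\cup h\cup(\{q\}\times I)\cup g$$
represents $ahag^{-1}$, so $\phi(\kappa)=2+1+2-5=0$. Push $\kappa$ into the interior, away from $(Q\cup Q')\times I$ and all the surfaces, and perform surgery on it with either framing. Then $\phi$ still extends.

The curve $\kappa$ now bounds an embedded rectangle $\Omega$. Thicken $\Omega$ to $\Omega\times D^2$ and attach it to $Q\times I$ and $Q'\times I$. After reversing the $I$ coordinate on $Q'\times I$, the union is a product $(Q\natural Q')\times I$. Its two ends are
$$(Q\times\{0\})\cup\nu(g)\cup(Q'\times\{1\})\qquad\text{and}\qquad(Q\times\{1\})\cup\nu(h)\cup(Q'\times\{0\}),$$
where $\nu$ denotes a tubular neighborhood. In $Q\natural Q'$, band $\beta_j$ to $\gamma_j$ through the connecting tube, using disjoint bands for different $j$. The products of these curves with $I$ realize the fourth pair in~(\ref{pairs}).

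Every boundary curve of our disks and annuli bounds either one spanning disk or two spanning disks joined by a band. These surfaces are disjoint, so the boundary is an unlink. They induce the same framing at the two ends of each product annulus. Hence we have a framed system.

{\it Step 4: the ambient manifold.} In $X_0\#P_1\#\cdots\#P_n$, the curve $\kappa_i$ is homotopic to $d_i^2=d_i^{-1}$. Homotopy implies isotopy for circles in a four-manifold. We may therefore take $\kappa_i$ to be a circle $\{pt\}\times S^1$ in $Z=S^3\times S^1$, disjoint from the surgered fiber. Surgery on this circle turns $Z$ into $S^4$. The remaining surgery, on the fiber, then produces an $S^2$-bundle over $S^2$.

The fiber is nonzero in $H_1(Z;\Z/2)$, so $P_i$ has a unique spin structure. It extends over the surgery on $\kappa_i$ for exactly one of the two framings. One framing therefore gives $S^2\times S^2$ and the other gives $\CP\#\CPb$. Choose the one which gives $S_i$.
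\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{indefinite} and~\ref{gap}}\label{proof.sec}

The essential use of the homotopy ribbon hypothesis is the following inequality.

\begin{lem}\label{duality}
Let $X'$ be closed and simply connected, and let $W$ be the exterior of a null-homologous homotopy ribbon disk for $K$ in $X'^\circ$. Then $\partial W=M_K$ and $b_2(W)=b_2(X')$. Let $V$ be a finite-dimensional representation of $\pi_1(W)$ over $k$ such that neither $V$ nor its dual $V^*$ has a nonzero invariant vector. Then
\begin{equation}\label{ineq}
\dim H^1(M_K;V)\leq\dim H^1(W;V)+\dim H^1(W;V^*)+b_2(X')\dim V.
\end{equation}
\end{lem}

\begin{proof}
The disk has a normal bundle~\cite[Section~9.3]{FQ}. Since the disk is null-homologous, $\partial W=M_K$ and $H_1(W)=\Z$. Also $\chi(W)=b_2(X')$. The map $\pi_1(M_K)\to\pi_1(W)$ is onto, so $H^3(W)\cong H_1(W,M_K)$ vanishes with any local coefficients. It follows that $b_2(W)=b_2(X')$ and that
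$$\dim H^2(W;V^*)=\dim H^1(W;V^*)+b_2(X')\dim V.$$
By Poincar\'e duality, $H^2(W,M_K;V)$ is dual to $H^2(W;V^*)$. The exact sequence
$$H^1(W;V)\to H^1(M_K;V)\to H^2(W,M_K;V)$$
now gives~(\ref{ineq}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\it (A)} Put $b_0=b_2(X)+2n=b_2(X_0)+4n$. Let $R$ be the knot of Lemma~\ref{base}, and suppose $\pi_1(M_R)$ is generated by $s$ elements. Apply Proposition~\ref{disks} with
$$r=12s+6b_0.$$
Let $K$ be obtained from $K_1$ by infection along the boundary of the framed system, with companions $L_l$ chosen as in Lemma~\ref{force}. Lemma~\ref{modify} proves (A).

{\it (B)} Suppose $K$ is homotopy ribbon in $X'$, where $b_2(X')<b_0$. Let $W$ be the exterior of the disk, and set $G=\pi_1(W)$ and $G_6=\phi^{-1}(6\Z)\subset G$. We have surjections
$$G\longleftarrow\pi_1(M_K)\longrightarrow\pi_1(M_{K_1})\longrightarrow\pi_1(M_R).$$
Cocycles are maps satisfying $u(xx')=u(x)+x\cdot u(x')$.

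On each companion group, of either $J$ or $L_l$, the values of $\phi$ are multiples of six. A cocycle with values in $k_\omega$ is therefore a homomorphism on that group, and kills its commutator subgroup. So $\pi_1(M_K)$ and $\pi_1(M_R)$ have the same such cocycles, and
$$\dim H^1(M_K;k_\omega)=\dim A_\omega(R)=b_0.$$
We will show that $H^1(W;k_\omega)=0$. The dual of $k_\omega$ is its Galois conjugate, so its first cohomology then vanishes too. Inequality~(\ref{ineq}) gives $b_0\leq b_2(X')$, a contradiction.

Let $\xi\colon G\to k_\omega$ be a cocycle. It defines a homomorphism $(\xi,\phi)\colon G\to k\rtimes\Z$ to a PTFA group, which sends the groups of the $L_l$ into $k$. By Lemma~\ref{force}, $\xi(\lambda)=0$ for every $\lambda$. Since $\xi(\mu^6)=0$, we have $\xi(y_i)=\xi(x_i)$ and $\xi(w_i)=\xi(x_i')$. It therefore suffices to prove that
\begin{equation}\label{goal}
\xi(y_i)=\xi(w_i)=0\quad\text{for all }i.
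\end{equation}
For then $\xi$ vanishes on $A_\omega(R)$ and is a coboundary.

{\it Step 1: six-dimensional representations.} For $z\in k$ and $c\in\Z$, define a homomorphism $\ell\colon G_6\to\Z$ by
$$\ell(x)=m\left(\operatorname{Tr}_{k/\Q}\big(z\,\xi(x)\big)-c\,\phi(x)/6\right).$$
Here $m$ is a positive integer which clears denominators; it exists because $G_6$ is finitely generated. Let $\alpha\colon G\to GL(V)$ be induced from the character $x\mapsto\omega^{\phi(x)/6}4^{\ell(x)}$ of $G_6$. The space $V$ has a basis $e_0,\dots,e_5$, and $x\in G_6$ acts diagonally:
\begin{equation}\label{diagonal}
\alpha(x)e_\nu=\omega^{\phi(x)/6}\,4^{\ell_\nu(x)}e_\nu,\qquad
\ell_\nu(x)=m\left(\operatorname{Tr}\big(z\,\omega^{-\nu}\xi(x)\big)-c\,\phi(x)/6\right).
\end{equation}
An element with $\phi=1$ sends $e_\nu$ to a multiple of $e_{\nu+1}$, with indices taken modulo six.

The representation $\alpha$ has abelian image on every companion group, so it is also a representation of $\pi_1(M_R)$. It kills the curves $\lambda$, because $\phi$ and $\xi$ do. It kills the curves $\beta,\gamma,\bar\beta,\bar\gamma$, which lie in commutator subgroups of companion groups. Hence it kills all the curves in~(\ref{pairs}), and therefore the groups of the $L_l$.

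Let $u\colon G\to V$ be any cocycle. The image of
$$(u,\alpha,\phi)\colon G\to(V\rtimes GL(V))\times\Z$$
has a normal series whose quotients are subgroups of $\Z$, $\Z^6$ and $V$, so it is PTFA. The groups of the $L_l$ map into $V$. Thus $u$ defines a cocycle on $\pi_1(M_{K_1})$, and Lemma~\ref{force} gives
\begin{equation}\label{iff}
u(\eta)=0\iff u(\eta')=0\qquad\text{for each pair }(\eta,\eta')\text{ in~(\ref{pairs})}.
\end{equation}
The same statements hold for $V^*$. Neither $V$ nor $V^*$ has an invariant vector, since $\mu^6$ acts by a scalar other than $1$.

{\it Step 2: there are many cocycles.} Let $E_i=\ker\Phi(\alpha(y_i))$. By~(\ref{diagonal}), it is spanned by those $e_\nu$ for which $\ell_\nu(y_i)=0$. Let $\varepsilon=\sum_i\dim E_i$. The corresponding subspaces of $V^*$ have the same dimensions.

Consider one of the two copies of $J$ along $y_i$. Its meridian acts by $\alpha(y_i)$. The restriction of a cocycle to its commutator subgroup is a module homomorphism from $(\Z[t^{\pm1}]/\Phi)^{2r}$ to $V$, and so takes values in $E_i$. Conversely, each such homomorphism comes from a cocycle on $\pi_1(N)$ which vanishes on the meridian and the longitude. By van Kampen's theorem this cocycle extends by zero to $\pi_1(M_{K_1})$, and it then pulls back to $\pi_1(M_K)$. Coboundaries vanish on $\ker\alpha$. Hence
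$$\dim H^1(M_K;V)\geq4r\varepsilon.$$

Now consider the evaluation map on cocycles of $G$,
$$\operatorname{ev}\colon Z^1(G;V)\to\bigoplus_{i=1}^n\bigoplus_{j=1}^r(E_i\oplus E_i),\qquad u\mapsto\big(u(\beta_{ij}),u(\gamma_{ij})\big).$$
Its target has dimension $2r\varepsilon$. By~(\ref{iff}), a cocycle in its kernel also vanishes on all $\bar\beta_{ij}$ and $\bar\gamma_{ij}$. Such a cocycle descends to $\pi_1(M_R)$, so the kernel has dimension at most $6s$. Applying this to both $V$ and $V^*$, we obtain
$$\dim H^1(W;V)\leq\operatorname{rank}(\operatorname{ev})+6s,\qquad\dim H^1(W;V^*)\leq2r\varepsilon+6s.$$
Substituting the three estimates in~(\ref{ineq}) gives
$$2r\varepsilon-\operatorname{rank}(\operatorname{ev})\leq12s+6b_2(X')<r.$$
Fix $i$. If the image of $\operatorname{ev}$ failed to project onto $E_i\oplus E_i$ for each of the $r$ values of $j$, its codimension would be at least $r$. So for some $j$, the pair $\big(u(\beta_{ij}),u(\gamma_{ij})\big)$ takes every value in $E_i\oplus E_i$. We fix this $j$ and drop both indices.

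{\it Step 3: $\alpha(w)$ has a square root on a subspace.} By~(\ref{iff}) for the first two pairs, there are linear automorphisms $U$ and $U'$ of $E$ such that $u(\bar\beta)=Uu(\beta)$ and $u(\bar\gamma)=U'u(\gamma)$ for all $u$. The third pair shows that $Uv-U'v=0$ for all $v\in E$, so $U'=U$. The fourth pair now says that, for all $v_1,v_2\in E$,
\begin{equation}\label{fourth}
v_1+\alpha(g)Uv_2=0\iff Uv_1+\alpha(h)v_2=0.
\end{equation}
Let
$$E'=E\cap\alpha(h)^{-1}E.$$
Since $\phi(h)=1$, this space is spanned by those $e_\nu$ for which $\ell_\nu(y)=\ell_{\nu+1}(y)=0$. For $v\in E'$, apply~(\ref{fourth}) with $v_2=v$ and $v_1=-U^{-1}\alpha(h)v$. We find that
$$Tv:=U^{-1}\alpha(h)v=\alpha(g)Uv.$$
The first expression shows that $Tv\in E$. The second shows that $\alpha(h)Tv=\alpha(hg)Uv$ lies in $E$, because $\alpha(hg)$ is diagonal. So $T$ is a $k$-linear endomorphism of $E'$, and
\begin{equation}\label{root}
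T^2v=\alpha(g)U\,U^{-1}\alpha(h)v=\alpha(w)v\qquad(v\in E').
\end{equation}

It follows that {\it $\alpha(w)$ has no eigenvalue of multiplicity one on $E'$}. Indeed, $T$ commutes with $T^2$, so it would preserve the corresponding eigenline, and the eigenvalue would be a square in $k$. But every eigenvalue of $\alpha(w)$ is $\omega$ times a power of $4$. This is not a square, because $k$ contains no primitive twelfth root of unity.

{\it Step 4: two choices of $z$ and $c$.} As $\nu$ runs from $0$ to $5$, the traces of $\omega^{-\nu}$ are $2,1,-1,-2,-1,1$.

Suppose $\xi(y)\neq0$. Take $z=(1+\omega)/\xi(y)$ and $c=3$. Then
$$\big(\ell_0(y),\dots,\ell_5(y)\big)=m\,(0,0,-3,-6,-6,-3).$$
So $E'$ is the line spanned by $e_0$, which contradicts Step 3. Hence $\xi(y)=0$.

Suppose $\xi(w)\neq0$. Take $z=1/\xi(w)$ and $c=0$. Since $\xi(y)=0$, we have $E'=V$. Moreover,
$$\big(\ell_0(w),\dots,\ell_5(w)\big)=m\,(2,1,-1,-2,-1,1).$$
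The eigenvalue of $\alpha(w)$ on $e_0$ has multiplicity one, which again contradicts Step 3. This proves~(\ref{goal}), and with it (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indefinite}]
An indefinite unimodular form is diagonalizable if it is odd, and has a hyperbolic summand if it is even. By Freedman's classification~\cite{Fre,FQ}, the smooth manifold $X$ is therefore homeomorphic to $X_0\#(\CP\#\CPb)$ or to $X_0\#(S^2\times S^2)$, for some closed simply connected $X_0$. Apply Theorem~\ref{main} with $n=1$. The knot is H-slice in $X$ by (A), and it is not homotopy ribbon in $X$ by (B). For the connected sums named in the theorem, the splitting is smooth and $X_0$ has no 1- or 3-handles, so the disk is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Apply Theorem~\ref{main} with $X_0=S^4$ and every $S_i=S^2\times S^2$. The knot is smoothly H-slice in $\#n(S^2\times S^2)$. If it is homotopy ribbon in $\#n'(S^2\times S^2)$, then $2n'\geq4n$.
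\end{proof}

\end{document}
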